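# Quasi-$F$-split varieties with trivial canonical bundle over imperfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study normal proper quasi-$F$-split varieties with numerically trivial canonical class over an arbitrary $F$-finite field. We show that:

1. the regular ones are not geometrically uniruled and have geometrically canonical singularities. This removes the quasi-$F^\infty$-splitting hypothesis from a theorem of Baudin. There is also a version for strongly $F$-regular singularities, which needs no resolution;
2. all of them remain quasi-$F$-split over the algebraic closure, and their height does not increase;
3. for each $e$, all of them have a quasi-étale cover which is quasi-$F^e$-split.

## 1. Introduction

### 1.1. Main results

The generic fiber of a fibration from a smooth variety is regular. In characteristic $p>0$ its base field is imperfect, and its geometry can deteriorate over the algebraic closure. Even with trivial canonical class, it may acquire bad singularities or become uniruled, as quasi-elliptic curves do.

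Frobenius splittings are a way to exclude such behaviour. Patakfalvi and Zdanowicz proved that smooth $F$-split varieties with trivial canonical bundle are not uniruled [PZ20]. Baudin then treated regular quasi-$F^\infty$-split varieties with $K_X\equiv0$, over fields finitely generated over a perfect field. He showed that they are geometrically canonical and not geometrically uniruled [Bau26, Theorem A].

Baudin left open whether Yobuko's quasi-$F$-splitting [Yob19] suffices, and showed that it is a strictly weaker condition [Bau26, Theorem B]. Over a perfect field, he obtained the equivalence of the two conditions under a vanishing or torsion-freeness assumption on cohomology [Bau26, Corollary 4.2 and Lemma 4.3]; see also [BPZ, Remark 1.6]. We settle his question without any such assumption. Throughout, $k$ is an $F$-finite field of characteristic $p>0$, and $\bar X=X\otimes_k\bar k$.

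**Theorem A.** *Let $X$ be a normal, proper, quasi-$F$-split variety with $K_X\equiv0$ and $H^0(X,\mathcal O_X)=k$.*

1. *If $X$ is regular, then $\bar X$ has canonical singularities and is not uniruled.*
2. *More generally, if $X$ has strongly $F$-regular singularities, then $\bar X$ is klt, and the conclusions of (1) hold when $K_X$ is Cartier.*

The main obstacle is the base field. A quasi-$F$-splitting is defined with the absolute Frobenius and with Witt vectors, and neither commutes with inseparable field extensions. Most of the paper is devoted to the next result. It strengthens the geometric normality proved in [Bau26, Theorem C], which in turn extends [KTY25, Theorem 4.13].

**Theorem B.** *Let $X$ be a normal proper variety with $K_X\equiv0$ and $H^0(X,\mathcal O_X)=k$. If $X$ is $n$-quasi-$F$-split, then so is $\bar X$.*

**Remark.** The hypothesis on $K_X$ cannot be dropped, because of the geometrically non-reduced conics discussed in [Bau26, §1.1].

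The passage from Theorem B to Theorem A goes through the following statement.

**Theorem C.** *Let $X$ be a normal, proper, quasi-$F$-split variety with $\omega_X\cong\mathcal O_X$. For every $e\geq1$, there is a finite surjection $X'\to X$, étale over the Cohen–Macaulay locus of $X$, with $X'$ normal and quasi-$F^e$-split.*

By [Bau26, Theorem B], one cannot always take $X'=X$. We do not know whether Theorem A holds for all klt singularities (see Remark 6.4).

Section 3 proves Theorem C over an algebraically closed field, by a length count that fails over imperfect fields. Section 4 extracts from a quasi-$F$-splitting a weaker property that survives base change. Section 5 recovers a quasi-$F$-splitting from it, first on a cover of $\bar X$ and then on $\bar X$. Section 6 deduces Theorem A.

### 1.2. Acknowledgments

Several ideas come from earlier work. The length inequality in Lemma 3.2 is the one behind the finiteness theorems for Witt vector cohomology of Nakkajima and Yobuko (see [Yob23]). The use of Serre's sheaves $W_n\mathcal O/F$ to detect the height follows [GK03]. Lemma 4.3(2) is a degree one version, for singular varieties, of the degeneration arguments of [DI87] and [Pet25]. The pullback argument of Lemma 6.2 is Baudin's, and Lemma 6.1 is a variant of [Bau26, Remark 3.9].

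## 2. Notations and definitions

A *variety* is an integral separated scheme of finite type over $k$. An open subset is *big* if its complement has codimension at least $2$. We write $F$ for the absolute Frobenius, $V$ for the Verschiebung, $[a]$ for Teichmüller lifts, and $C$ for the Cartier operator.

On a normal variety $X$, put $Q_n=W_n\mathcal O_X/p$ and $B_n=W_n\mathcal O_X/FW_n\mathcal O_X$. These are $\mathcal O_X$-modules through the ring homomorphism $\Phi\colon\mathcal O_X\to Q_n$, $a\mapsto[a^p]$. There are exact sequences

$$0\to\mathcal O_X\xrightarrow{\Phi}Q_n\to B_n\to0,\tag{2.1}$$

$$0\to B_{n-i}\xrightarrow{V^i}Q_n\to Q_i\to0\qquad(1\le i<n).\tag{2.2}$$

The connecting maps of (2.1) are denoted by $\partial$. Since $V(a)V(b)=pV(ab)$, the ideal $VQ_n$ has square zero.

**Definition 2.1.** The variety $X$ is *$n$-quasi-$F$-split* if (2.1) splits, and its *height* is the least such $n$. A *$K$-trivial variety* over $k$ is a normal proper variety of dimension $d\ge1$ with $H^0(X,\mathcal O_X)=k$ and $\omega_X\cong\mathcal O_X$.

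**Top Witt cohomology.** For $X$ $K$-trivial, set $M_n(X)=H^d(X,W_n\mathcal O_X)$ and $M(X)=\varprojlim M_n(X)$. A *generator* is an element $\xi$ with non-zero image in the line $M_1(X)$. As $H^d$ is right exact, every element of $M_n(X)$ can be written

$$\sum_{i<n}V^i([a_i]\xi),\qquad a_i\in k.\tag{2.3}$$

By [Bau26, Corollary 3.3] and duality, $X$ is $n$-quasi-$F^e$-split in the sense of [TWY24] if and only if $F^e\ne0$ on $M_n(X)$. For $e>1$, this may be taken as the definition. By (2.3), the condition can be tested on any one generator, so it descends along field extensions.

Suppose that $k=\bar k$, and let $\ell(X)\le\infty$ be the length of $M(X)$. The quotient $V^iM(X)/V^{i+1}M(X)$ has length one for $i<\ell(X)$, and vanishes otherwise. If $X$ has height $h$, then $F\xi\equiv V^{h-1}([c]\xi)$ modulo $V^h$, with $c\neq0$. Therefore, on $M(X)$,

$$\ker F=\ker V^{h-1},\qquad\text{and}\qquad F^e\neq0\iff\ell(X)>e(h-1).\tag{2.4}$$

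For arbitrary $k$, suppose that $\bar X$ is normal and $\ell(\bar X)\ge n$. Then the expansion (2.3) is unique, so

$$M_n(X)\to M_n(\bar X)\ \text{ is injective.}\tag{2.5}$$

We use the following result of Baudin.

**Theorem 2.2** ([Bau26, Corollary 3.5 and its proof]). *Let $X$ be a normal, proper, $n$-quasi-$F$-split variety with $K_X\equiv0$ and $H^0(X,\mathcal O_X)=k$. Then $K_X$ is torsion of order prime to $p$, and the associated cyclic cover is $K$-trivial and $n$-quasi-$F$-split. Both $X$ and this cover are geometrically normal.*

In that reference, $k$ is finitely generated over a perfect field. The construction of the cover does not use this. Geometric normality for $F$-finite $k$ follows by descending the cover to a finitely generated subfield.

**Duality.** Each $K$-trivial variety comes with a Cohen–Macaulay open subset $j\colon U\to X$ whose complement $S$ has codimension at least $3$. By default, $U$ is the Cohen–Macaulay locus.

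For a Zariski sheaf $\mathcal F$ on $U$, write $H^i_c(\mathcal F)=H^i(X,j_!\mathcal F)$. Grothendieck vanishing on $S$ gives $H^i_c(\mathcal G|_U)=H^i(X,\mathcal G)$ for $i\ge d-1$ and every sheaf $\mathcal G$ on $X$. Put

$$E(X)=H^1(U,\mathcal O_U),\qquad E^*(X)=H^{d-1}(X,\mathcal O_X).$$

The cup product $E\times E^*\to H^d(X,\mathcal O_X)$ is a perfect pairing. Indeed, the dual of $E^*$ is $\mathbb H^1(X,\omega_X^\bullet[-d])$. This equals $H^1(U,\omega_U)$, because $\mathbb H^i_S(\omega_X^\bullet[-d])=0$ for $i\le2$.

Suppose that $k=\bar k$. Choose a generator $\omega$ of $\omega_X$, and define $\tau\colon F_*\mathcal O_X\to\mathcal O_X$ by $C(a\omega)=\tau(a)\omega$. Then $\tau$ is bijective on $H^d(X,\mathcal O_X)$, and

$$\tau(x\cup Fy)=\tau x\cup y,\qquad\tau(Fx\cup y)=x\cup\tau y.\tag{2.6}$$

Write $E=E_{\rm ss}\oplus E_{\rm nil}$, where $F$ is bijective on the first summand and nilpotent on the second.

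**Covers.** A *cover* of $X$ is the normalization $\pi\colon X'\to X$ in a connected finite étale cover $U'\to U$. It is $K$-trivial over $k'=H^0(X',\mathcal O_{X'})$, with distinguished open subset $U'$. We write $\bar X'=X'\otimes_{k'}\bar k$.

Summation over the sheets of $U'\to U$ defines $\operatorname{Tr}\colon\pi_*W_n\mathcal O_{X'}\to W_n\mathcal O_X$, which extends over $S$ by normality. It commutes with $F$, $V$ and restriction, and it is surjective over $U$. Hence $\operatorname{Tr}\colon M_n(X')\to M_n(X)$ is surjective, and covers do not increase the height. If $\pi$ is Galois with group $G$, right exactness of $H^d$ gives

$$M_n(X')_G\cong M_n(X).\tag{2.7}$$

If $X$ is quasi-$F$-split, all its covers are geometrically normal by Theorem 2.2. Every cover of $\bar X$ is then of the form $\bar X'$.

## 3. Quasi-$F^e$-split covers over an algebraically closed field

In this section, $k=\bar k$ and $X$ is $K$-trivial. The cohomology of $W\mathcal O_X$ and of $W\mathcal O_X/p$ is the limit of that of their truncations, by the Mittag–Leffler condition. Let $\delta\colon E^*\to M(X)$ be the connecting map of

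$$0\to W\mathcal O_X\xrightarrow{V}W\mathcal O_X\to\mathcal O_X\to0.$$

It commutes with $F$ and with traces, and its image is $\ker V$.

**Lemma 3.1.** *If $\ell(X)<\infty$ and $\delta(E_{\rm ss}^\perp)=0$, then some cover $X'$ satisfies $\ell(X')>\ell(X)$.*

*Proof.* The space $E_{\rm ss}$ is spanned by classes fixed by $F$. By Artin–Schreier theory, some cover $\pi\colon X'\to X$ kills it. For $x\in E_{\rm ss}$ and $y\in E^*(X')$, we have $x\cup\operatorname{Tr}y=\operatorname{Tr}(\pi^*x\cup y)=0$. Thus $\operatorname{Tr}(\delta y)=\delta(\operatorname{Tr}y)=0$.

If $\ell(X')=\ell(X)$, the surjection $\operatorname{Tr}\colon M(X')\to M(X)$ is bijective, so $\delta=0$ on $X'$. Then $V$ is both injective and nilpotent on $M(X')\ne0$, which is absurd. ∎

**Lemma 3.2.** *Suppose that $X$ has height $h<\infty$, and put $P=H^{d-1}(X,W\mathcal O_X/p)$. Then the restriction $P\to E^*$ is surjective, and $V^{h-1}P\subseteq\Phi(E^*)$.*

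*Proof.* Let $b_n$ and $q_n$ be the lengths of $H^{d-1}(B_n)$ and $H^{d-1}(Q_n)$. For $n>h$, the splitting of (2.1), together with (2.2) for $i=1$, gives

$$b_n+\dim E^*=q_n\le b_{n-1}+\dim E^*.$$

So $b_n$ is eventually constant, and from then on (2.2) induces a short exact sequence on $H^{d-1}$. With $N=\varprojlim H^{d-1}(B_n)$, we obtain exact sequences of modules of finite length

$$0\to E^*\xrightarrow{\Phi}P\to N\to0,\qquad0\to N\xrightarrow{V}P\to E^*\to0.$$

This proves surjectivity, and shows that $\ker(V|_P)=\Phi(E^*)$.

A retraction $\phi\colon Q_h\to\mathcal O_X$ of $\Phi$ kills $V^hP$ and is injective on $\Phi(E^*)$. Hence $V$ is injective on $V^hP$. But $V$ is nilpotent on $P$, since $P$ embeds in some $H^{d-1}(Q_n)$. Therefore $V^hP=0$, which gives the second assertion. ∎

**Proposition 3.3.** *If $X$ is quasi-$F$-split, then for each $n$ it has a cover $X'$ with $\ell(X')\ge n$. In particular, for each $e$ it has a quasi-$F^e$-split cover.*

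*Proof.* Covers do not increase the height. By Lemma 3.1 and (2.4), it therefore suffices to show that $\delta(E_{\rm ss}^\perp)=0$.

Keep the notation of Lemma 3.2. Let $b\colon P\to M(X)$ be the connecting map for multiplication by $p$ on $W\mathcal O_X$; it commutes with $V$. The identities $FV=p$ and $VF=p$ give morphisms in both directions between the sequences defining $\delta$ and $b$. They yield

$$b\circ\Phi=\delta,\qquad F(b(u))=\delta(y)\quad\text{if }u\in P\text{ lifts }y\in E^*.$$

By duality, the $\mathcal O_X$-linear map $\phi V^{h-1}\colon F^h_*\mathcal O_X\to\mathcal O_X$ equals $c\tau^h$ for some $c\in k$.

Given $y\in E^*$, Lemma 3.2 provides a lift $u\in P$ and an element $y'$ with $V^{h-1}u=\Phi(y')$. Applying $\phi$ gives $y'=c\tau^hy$. Thus

$$\delta(y)=F\,b(u),\qquad\delta(c\tau^hy)=V^{h-1}b(u).$$

By (2.4), $\delta(y)$ vanishes if and only if $\delta(c\tau^hy)$ does. So $\delta$ kills every element on which $\tau$ is nilpotent. By (2.6), these are exactly the elements of $E_{\rm ss}^\perp$. ∎

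## 4. A splitting that survives base change

**Definition 4.1.** Let $X$ be $K$-trivial over an algebraically closed field. Let $\Omega$ be its sheaf of Kähler differentials modulo torsion, and let $\mathcal D=[\mathcal O_X\xrightarrow{d}\Omega]$, placed in degrees $0$ and $1$. Frobenius defines a map of differential graded algebras $\mathcal O_X\to\mathcal D$. We call $X$ *$\Omega$-split* if $H^d(X,\mathcal O_X)\to\mathbb H^d(X,\mathcal D)$ is injective.

**Lemma 4.2.** *If $X$ is a quasi-$F$-split $K$-trivial variety over $k$, then $\bar X$ is $\Omega$-split.*

*Proof.* Since $\bar X$ is normal, the torsion of $\Omega^1_{\bar X}$ is supported in codimension at least $2$. Hence

$$\mathbb H^d(\bar X,\mathcal D)=\mathbb H^d(X,[\mathcal O_X\to\Omega^1_{X/k}])\otimes_k\bar k.$$

Suppose that a generator $\xi\in H^d(X,\mathcal O_X)$ maps to zero in this group. Then $F\xi=0$, so $\xi=\partial\zeta$ with $\zeta\in H^{d-1}(X,B_1)$. Moreover, $d\zeta\in H^{d-1}(X,\Omega^1_{X/k})$ comes from $H^{d-1}(X,\mathcal O_X)$. After modifying $\zeta$, we may assume that $d\zeta=0$.

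Take $n\geq2$ such that (2.1) splits. As $k$ is formally smooth over $\mathbb F_p$, the square-zero extension $W_n(k)/p\to k$ has a ring section. This makes $Q_n\to Q_1=\mathcal O_X$ a square-zero extension of $k$-algebras, with ideal $I=VQ_n$. Its conormal sequence is

$$0\to I\to\Omega^1_{Q_n/k}\otimes_{Q_n}\mathcal O_X\to\Omega^1_{X/k}\to0.$$

It is exact on the left over the smooth locus of $X/k$, and hence everywhere, because $I\cong B_{n-1}$ is torsion-free.

The derivation $d$ kills $\Phi(\mathcal O_X)$, which consists of $p$-th powers. It therefore maps $0\to I\to B_n\to B_1\to0$ to the conormal sequence, inducing the identity on $I$. As $d\zeta=0$, the class $\zeta$ lifts to $H^{d-1}(X,B_n)$. But $\partial$ vanishes on that group, so $\xi=0$, a contradiction. ∎

In the next lemma we identify $B_1$ with $d\mathcal O_X\subseteq\Omega$. Note that $\partial$ identifies $H^0(U,B_1)$ with $\ker(F|_E)$. Let $Z\subseteq\Omega|_U$ be the additive subsheaf generated by $B_1$ and the forms $a^pb^{p-1}db$.

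**Lemma 4.3.** *Let $X$ be an $\Omega$-split $K$-trivial variety over an algebraically closed field.*

1. *The sequence $0\to B_1\to Z\xrightarrow{C}\Omega\to0$ is exact on $U$.*
2. *We have $H^0(U,Z)=H^0(U,\Omega)$, and $d\colon E\to H^1(U,Z)$ is zero.*
3. *For $\eta,\eta'\in H^0(U,B_1)$, the rational form $\eta\wedge\eta'$ vanishes.*
4. *If $X$ is not $F$-split, then $\ker\tau=\operatorname{im}F$ and $\operatorname{im}\tau=\ker F$ on $E$.*

*Proof.* By duality, the map $\mathcal O_X\to\omega_X^\bullet[-d]$ given by $\omega$ factors through $F_*\mathcal D$. Hence $\mathcal O_U\to F_*\mathcal D|_U$ has a left inverse in the derived category. Since $\mathcal O_U\to[\mathcal O_U\to B_1]$ is a quasi-isomorphism, we get:

$(*)$ *A cohomology class of $B_1$ which dies in the cohomology of $\Omega$ is killed by $\partial$.*

This holds on any open subset of $U$, and with any supports.

(1) Let $\Sigma$ be the singular locus. A local section of $\Omega/B_1$ supported on $\Sigma$ is a class in $H^1_\Sigma(B_1)$ that dies in $H^1_\Sigma(\Omega)$. By $(*)$ it comes from $H^1_\Sigma(\mathcal O)$, which vanishes by normality. So the inverse Cartier map $\Omega^1_U\to\Omega/B_1$ kills torsion. The induced map on $\Omega$ has image $Z/B_1$, and it is injective because it is so at the generic point.

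(2) Put $a=\dim\ker(F|_E)=h^0(U,B_1)$. The kernel of $\partial$ on $H^1(U,B_1)$ is $dE\cong E/FE$, which has dimension $a$. By $(*)$, it contains $N=\ker(H^1(U,B_1)\to H^1(U,Z))$. The space $H^0(U,\Omega)$ is finite-dimensional, and (1) gives

$$a+h^0(U,\Omega)-\dim N=h^0(U,Z)\le h^0(U,\Omega).$$

Thus equality holds and $N=dE$.

For the remaining assertions, observe that a class in the cohomology of $\mathcal O$ which is killed by $F$ maps to a class of $\mathcal D$ coming from the square-zero ideal $\Omega[-1]$. Products of two such classes therefore vanish. That is,

$$x\cup x'=0\in H^2(U,\mathcal O_U),\qquad x\cup y=0\in H^d(X,\mathcal O_X)\tag{4.1}$$

for $x,x'\in\ker(F|_E)$ and $y\in\ker(F|_{E^*})$.

(3) Let $\mathcal D'=[\mathcal O\to\Omega\to\Omega^{[2]}]$, where $\Omega^{[2]}$ is the sheaf of reflexive $2$-forms. Frobenius sends $\partial\eta$ to $\pm[\eta]\in\mathbb H^1(U,\mathcal D')$. By (4.1), $[\eta\wedge\eta']=0$ in $\mathbb H^2(U,\mathcal D')$. So $\eta\wedge\eta'$ is in the image of the connecting map $\mathbb H^1(U,\mathcal D)\to H^0(U,\Omega^{[2]})$.

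By (2), every class in $\mathbb H^1(U,\mathcal D)$ comes from $[\mathcal O\to Z]$, which is a subcomplex of $\mathcal D'$. The connecting map is therefore zero.

(4) By (4.1) and (2.6), $\ker(F|_E)\subseteq\ker(F|_{E^*})^\perp=\tau E$. Since $X$ is not $F$-split, $\tau(1)=0$, so $FE\subseteq\ker\tau$. Comparing dimensions shows that both inclusions are equalities. ∎

We will use the following construction twice. Let $X$ be a geometrically normal $K$-trivial variety over $k$, and put $\mathcal A=k\cdot\mathcal O_U^p$. This is the structure sheaf of the Frobenius twist of $U$.

A non-zero section of $\mathcal O_U/\mathcal A$, with local lifts $f_\alpha$, defines a subalgebra $\mathcal A[f]\subseteq\mathcal O_U$. It is locally free over $\mathcal A$, with basis $1,f_\alpha,\dots,f_\alpha^{p-1}$. The coefficient of $f_\alpha^{p-1}$ does not depend on $\alpha$, and gives a free generator

$$\lambda\ \text{ of the }\mathcal A[f]\text{-module }\ \mathcal Hom_{\mathcal A}(\mathcal A[f],\mathcal A).\tag{4.2}$$

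So $\mathcal A[f]$ is Gorenstein, with trivial dualizing sheaf.

**Lemma 4.4.** *If $X$ is a quasi-$F$-split $K$-trivial variety over $k$, then the kernel of $F$ on $E(\bar X)$ has dimension at most $1$.*

*Proof.* We have $H^0(\bar U,B_1)=H^0(U,\mathcal O_U/\mathcal A)\otimes_k\bar k$. So it suffices to show that any two non-zero sections $(f_\alpha)$ and $(f'_\alpha)$ of $\mathcal O_U/\mathcal A$ are proportional.

Let $T$ be the normal proper variety with the same underlying space as $X$ and with $\mathcal O_T=\mathcal O_X\cap\operatorname{Frac}\mathcal A[f]$. The Frobenius of $W_n\mathcal O_X$ factors through $W_n\mathcal O_T$. Hence $H^d(T,W_n\mathcal O_T)\neq0$ for some $n$, and so $H^0(T,\omega_T)\ne0$.

Over $U$, the sheaf $\omega_T$ is isomorphic to the conductor of $\mathcal A[f]\subseteq\mathcal O_T$. The conductor thus contains a non-zero constant, and $\mathcal A[f]=\mathcal O_T|_U$.

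By Lemmas 4.2 and 4.3(3), $df_\alpha\wedge df'_\alpha=0$ in $\Omega^2_{k(X)/k}$. This means that $f'_\alpha\in\operatorname{Frac}\mathcal A[f]$, so $f'_\alpha\in\mathcal A[f]$. Therefore $df'_\alpha/df_\alpha$ is a regular function on $U$, hence a constant. ∎

## 5. Quasi-$F$-splitting over the algebraic closure

In this section, $X$ is a quasi-$F$-split $K$-trivial variety over $k$. We first look for a quasi-$F$-split cover of $\bar X$. The difficult case is when $F$ has a nilpotent Jordan block of size at least $2$ on $E(\bar X)$.

**Proposition 5.1.** *If $\ker F\cap\operatorname{im}F\ne0$ in $E(\bar X)$, then $\bar X$ has a quasi-$F$-split cover.*

*Proof.* Take a cover killing $E(\bar X)_{\rm ss}$. Pullback is injective on $\ker F=H^0(\bar U,B_1)$, hence on $E(\bar X)_{\rm nil}$. So $F$ is nilpotent and non-zero on the pullback of $E(X)$. Replacing $X$ by this cover, we may assume that there is a class $x_2\in E(X)$ with

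$$x:=Fx_2\ne0,\qquad Fx=0.$$

In particular, $\bar X$ is not $F$-split. By Lemmas 4.3(4) and 4.4, on $E(\bar X)$ we have $\operatorname{im}\tau=\bar kx\subseteq\operatorname{im}F=\ker\tau$. Thus $\tau^2=0$ on $E(\bar X)$, and (2.6) gives

$$F^2=0\ \text{ on }E^*(X).\tag{5.1}$$

Represent $x_2$ by a cocycle $(g_{\alpha\beta})$ on an affine open covering of $U$. Choose functions $f_\alpha$ with $f_\beta-f_\alpha=g_{\alpha\beta}^{p^2}$, and set

$$\mathcal R=\mathcal O_U^p[f_\alpha],\qquad\bar{\mathcal R}=\mathcal O_{\bar U}^p[f_\alpha].$$

As $x\ne0$, the second algebra is of the type considered in (4.2). We will show that it defines a quasi-$F$-split variety.

*Step 1: $\tau(\bar{\mathcal R})\neq0$.* Fix $n\ge3$ larger than the height of $X$. The class $\Phi(x)\in H^1(U,Q_n)$ is represented by

$$[f_\beta-f_\alpha]-[f_\beta]+[f_\alpha].$$

This cocycle takes values in $VQ_n\cong B_{n-1}$, so it defines $u\in H^1(U,B_{n-1})$. By the choice of $n$, we have $\partial u=0$.

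The image of the cocycle in $B_1$ is a polynomial in $f_\alpha$ and $f_\beta$. It therefore defines a class in $H^1(U,\mathcal R/\mathcal O_U^p)$. Since $\partial u=0$, this class lifts to $H^1(U,\mathcal R)$. Let $z\in E(X)$ be the image of a lift. By construction, $\Phi(x)=V(z)$ in $H^1(U,Q_2)$.

Assume that $\tau(\bar{\mathcal R})=0$. Then $\tau z=0$, so $z\in FE(\bar X)$ by Lemma 4.3(4). Since $z$ is defined over $k$, we can write $z=\sum c_iFz_i$ with $c_i\in k$ and $z_i\in E(X)$. It follows that

$$\Phi(x)-\sum V([c_i]\Phi(z_i))\quad\text{comes from }H^1(U,V^2Q_n).$$

The action of $\mathcal O_U$ on $V^2Q_n\cong B_{n-2}$ is the action on $B_{n-2}$ precomposed with $F^2$. By (5.1), $H^1(U,V^2Q_n)$ therefore pairs to zero with $E^*(X)$.

Choose $y\in E^*(X)$ with $\xi:=x\cup y\ne0$, and write $z_i\cup Fy=\mu_i\xi$. In $H^d(X,Q_n)$ we get

$$\Phi(\xi)=\sum V\big([c_i]\Phi(z_i\cup Fy)\big)=V\big(w\,\Phi(\xi)\big),\qquad w=\sum[c_i\mu_i^p].$$

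Iterating $n$ times gives $\Phi(\xi)=0$, which contradicts the splitting of (2.1).

*Step 2: an $\Omega$-split quotient.* View $\tau$ as an $\mathcal O_{\bar U}^p$-linear map $\mathcal O_{\bar U}\to\mathcal O_{\bar U}^p$. By (4.2), it factors as $\lambda\circ\sigma$, where $\sigma\colon\mathcal O_{\bar U}\to\bar{\mathcal R}$ is $\bar{\mathcal R}$-linear. By Step 1, the constant $\sigma(1)$ is non-zero. So $\bar{\mathcal R}$ is a direct summand of $\mathcal O_{\bar U}$, and in particular it is normal.

Let $Y$ be the variety with the same underlying space as $\bar X$ and with $\mathcal O_Y=\mathcal O_{\bar X}\cap\operatorname{Frac}\bar{\mathcal R}$. It is $K$-trivial, with distinguished open subset $(\bar U,\bar{\mathcal R})$. The map $H^d(Y,\mathcal O_Y)\to H^d(\bar X,\mathcal O_{\bar X})$ is injective. By Lemma 4.2 and the functoriality of $\mathcal D$, the variety $Y$ is $\Omega$-split.

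*Step 3: a form on $Y$ fixed by $C$.* Locally, $Y$ is obtained from the Frobenius twist of $\bar X$ by adjoining a $p$-th root of $f_\alpha^p$. It is singular at the smooth points of $\bar X$ where $df_\alpha$ vanishes. As $Y$ is normal, the locus in $\bar U$ where $\bar X$ is smooth and $df_\alpha\neq0$ is big.

On this locus, choose étale coordinates $f=f_\alpha,t_2,\dots,t_d$, and write $\omega=a\,df\wedge dt_2\wedge\dots\wedge dt_d$. Then $f$ and the $s_i=t_i^p$ are étale coordinates on $Y$. Set

$$\nu=a^p\,ds_2\wedge\dots\wedge ds_d.$$

Since $d(f^p)=0$ on $Y$, a change of the $t_i$ multiplies $ds_2\wedge\dots\wedge ds_d$ by the $p$-th power of the Jacobian. So $\nu$ is well defined on a big open subset of $Y$, and $df\wedge\nu$ generates $\omega_Y$. The form $\nu$ is closed, because $\partial/\partial f$ kills $\mathcal O_{\bar X}^p\subseteq\mathcal O_Y$.

Expand $a=\sum b_It^I$, with $b_I\in\bar{\mathcal R}$ and all exponents less than $p$. Put $b=b_{(p-1,\dots,p-1)}$. Then $a^p=\sum b_I^ps^I$, so $C\nu=(b/a^p)\nu$. The function $b/a^p$ is regular on a big open subset, hence constant.

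If $b=0$, then $r\omega$ is locally exact on this locus for all $r\in\bar{\mathcal R}$, contradicting Step 1. After rescaling $\nu$, we therefore have $C\nu=\nu$.

Define $\tau_Y$ using the generator $df\wedge\nu$. Define $\iota\colon\Omega_Y\to\mathcal O_Y$ by $\gamma\wedge\nu=\iota(\gamma)\,df\wedge\nu$. Then

$$\iota(df)=1,\qquad\tau_Y\circ\iota=\iota\circ C\ \text{ on }Z.\tag{5.2}$$

*Step 4: $Y$ is quasi-$F$-split.* In this step, all sheaves are on $Y$. Suppose that $F=0$ on $M(Y)$.

The differences $f_\beta-f_\alpha$ are $p$-th powers in $\bar{\mathcal R}$, and $df$ is a non-zero section of $B_1$. By Lemma 4.3(4), $\partial(df)=\tau_Yv$ for some $v\in E(Y)$. As $\tau_Y$ kills $E(Y)_{\rm ss}$, we may assume that $F^mv=0$ for some $m$.

Serre's additive maps [Ser58]

$$B_j\to Z,\qquad(a_0,\dots,a_{j-1})\mapsto\sum a_i^{p^{j-1-i}-1}da_i$$

transform restriction into $C$. A generator of $M_{m+1}(Y)$ is killed by $F$, so it comes from $H^{d-1}(Y,B_{m+1})$. We obtain classes $\zeta_1,\dots,\zeta_{m+1}\in H_c^{d-1}(Z)$ with $C\zeta_{j+1}=\zeta_j$ in $H_c^{d-1}(\Omega)$. The class $\zeta_1$ comes from an element of $H_c^{d-1}(B_1)$, denoted in the same way, with $\partial\zeta_1\neq0$. By (2.6) and (5.2),

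$$v\cup\iota\zeta_1=\tau_Y^m(F^mv\cup\iota\zeta_{m+1})=0.\tag{5.3}$$

Now choose $y\in E^*(Y)$ with $\partial(df)\cup y=\partial\zeta_1$. Then $\zeta_1=\pm F(y)\,df+dy'$ for some $y'\in E^*(Y)$. Let $D$ be the derivation $\iota\circ d$. We have $Dv=0$ by Lemma 4.3(2), and $\tau_YD=0$ by (5.2). Therefore

$$\tau_Y(v\cup\iota\zeta_1)=\pm\tau_Y(v\cup Fy)+\tau_YD(v\cup y')=\pm\partial\zeta_1\ne0.$$

This contradicts (5.3).

*Step 5: conclusion.* By Proposition 3.3, $Y$ has a cover $Y'$ with $F^2\neq0$ on $M(Y')$. Pulling back along the universal homeomorphism $\bar X\to Y$ gives a cover $\bar X'$ with $\mathcal O_{\bar X'}^p\subseteq\mathcal O_{Y'}\subseteq\mathcal O_{\bar X'}$. The map $F^2$ on $M(Y')$ factors through the map $F$ on $M(\bar X')$. The latter is thus non-zero. ∎

**Proposition 5.2.** *For each $n$, there is a cover $X'$ of $X$ with $\ell(\bar X')\ge n$.*

*Proof.* If not, choose a cover $X'$ with $\ell(\bar X')$ finite and maximal. By Proposition 3.3, no cover of $\bar X'$ is quasi-$F$-split. In particular, $F=0$ on $M(\bar X')$.

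By Proposition 5.1, $\ker F\cap\operatorname{im}F=0$ in $E=E(\bar X')$. So $E_{\rm ss}=FE$, and this equals $\ker\tau$ by Lemma 4.3(4). By (2.6), $E_{\rm ss}^\perp=FE^*$. Since $\delta F=F\delta=0$, Lemma 3.1 contradicts maximality. ∎

It remains to descend from the covers to $\bar X$.

**Theorem 5.3** (Theorem B). *If $X$ is $n$-quasi-$F$-split, then so is $\bar X$. The same holds for a normal proper variety with $K_X\equiv0$ and $H^0(X,\mathcal O_X)=k$.*

*Proof.* The second assertion follows from the first, applied to the cyclic cover of Theorem 2.2. Indeed, $\mathcal O_{\bar X}$ is a direct summand of the structure sheaf of the base change of that cover.

For the first assertion, finite separable base changes are covers. Passing to the limit, we may assume that $k$ is separably closed. Put $G=\pi_1(U)$.

Fix $m$. By Proposition 5.2, all sufficiently large Galois covers $X'$ satisfy $\ell(\bar X')\ge m$. For these, the expansion (2.3) in $M_m(X')$ is unique. Since traces preserve generators, they identify these groups with a single $G$-module $N_m$.

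Let $N=\varprojlim N_m$. Each element of $N$ is uniquely of the form $\sum_{i\ge0}V^i([a_i]\xi)$. Thus $N$ is the Cartier module of a one-dimensional formal group over $k$. The trace $N\to M_n(X)$ is surjective, so $F\neq0$ on $N$, and the formal group has finite height $h$.

Over a separably closed field, one-dimensional formal groups are classified by their height (Lazard; see [Haz78, Theorem 19.4.1]). Hence $N$ has a generator $\theta$ with $F\theta=V^{h-1}\theta$.

We claim that $G$ fixes $\theta$ modulo $V^hN$. Otherwise, $g\theta-\theta=V^j\theta'$ for some $g\in G$, some $j<h$ and some generator $\theta'$. As $g$ commutes with $F$ and $V$, and $V$ is injective,

$$F\theta'=V^{h-1}\theta'=(g-1)V^{h-1-j}\theta.$$

The trace to $M_n(X)$ is $G$-invariant, so $F$ kills the generator $\operatorname{Tr}\theta'$ of $M_n(X)$. This contradiction proves the claim.

For $X'$ large, $G$ therefore acts trivially on $M_h(\bar X')$. By (2.7), $M_h(\bar X)\cong M_h(\bar X')$. So $\ell(\bar X)\ge h$ and $F\ne0$ on $M_h(\bar X)$. This concludes the proof if $n\ge h$. If $n<h$, it suffices to apply (2.5). ∎

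**Corollary 5.4** (Theorem C). *For each $e$, the variety $X$ has a quasi-$F^e$-split cover.*

*Proof.* By Theorem 5.3 and Proposition 3.3, some cover satisfies $F^e\neq0$ on $M(\bar X')$. This property descends to $M(X')$. ∎

## 6. Non-uniruledness and geometric singularities

In the next two lemmas, $k$ is finitely generated over a perfect field, so that the formalism of [Bau26, §2] applies. Let $W_n\omega_X$ be the dualizing sheaf of $W_nX$, and let $C$ be the trace of Frobenius on it. For $X$ proper, $(H^0(X,W_n\omega_X),C)$ is dual to $(H^d(X,W_n\mathcal O_X),F)$.

We need one more fact, from the proof of [Bau26, Lemma 3.6]. A dominant, generically étale morphism of regular varieties induces a pullback on $W_n\omega$. It commutes with $C$, and restricts to the usual pullback on $\omega\subseteq W_n\omega$.

**Lemma 6.1.** *Let $X$ have strongly $F$-regular singularities, and let $\mu\colon X_1\to X$ be projective and birational, with $X_1$ normal. Then $\mu_*W_n\omega_{X_1}=W_n\omega_X$.*

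*Proof.* We may assume that $X$ is affine. As $X$ is Cohen–Macaulay, $W_n\omega_X$ has a $C$-stable filtration with graded pieces $F^i_*\omega_X$, for $0\le i<n$.

The subsheaf $\mu_*W_n\omega_{X_1}$ is coherent, $C$-stable, and generically equal to $W_n\omega_X$. Each of its graded pieces is thus $C$-stable and contains $c\,\omega_X$ for some $c\ne0$. Strong $F$-regularity gives $C^m(c\,\omega_X)=\omega_X$ for some $m$. So the two sheaves have the same graded pieces. ∎

**Lemma 6.2.** *Let $X$ be a quasi-$F$-split $K$-trivial variety with strongly $F$-regular singularities. Let $Y\to X$ be a generically finite surjection from a normal proper variety. Then there is a finite étale cover $X'\to X$ such that every connected component $Y'$ of $Y\times_XX'$ satisfies $H^0(Y',\omega_{Y'})\ne0$.*

*Proof.* Choose $e\ge1$ such that the elements of $k(Y)^{p^e}$ are separable over $k(X)$. Let $X'$ be a quasi-$F^e$-split cover, given by Corollary 5.4. It is étale over $X$, since $X$ is Cohen–Macaulay.

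The elements of $k(Y')^{p^e}$ are separable over $k(X')$. Replacing $X$ and $Y$ by $X'$ and $Y'$, we may assume that $X$ is $n$-quasi-$F^e$-split. We must then show that $H^0(Y,\omega_Y)\ne0$.

Let $L$ be the separable closure of $k(X)$ in $k(Y)$. Let $T$ be the normal proper variety with the same underlying space as $Y$ and with $\mathcal O_T=\mathcal O_Y\cap L$. By [Bau26, Lemma 3.2 and Corollary 3.3], there is $\psi\in H^0(X,W_n\omega_X)$ such that $C^e\psi$ is a non-zero section of $\omega_X$.

We claim that the pullback of $\psi$ to $T$ is regular. A prime divisor of $T$ induces a divisorial valuation of $k(X)$. This valuation appears on some normal projective birational model $X_1\to X$ [KM98, Lemma 2.45], and $\psi$ is regular there by Lemma 6.1. So the pullback is regular in codimension one, and hence everywhere, as $W_n\omega_T$ is $S_2$.

By separability, $C^e$ does not kill this pullback. Thus $F^e\neq0$ on $H^d(T,W_n\mathcal O_T)$. Since $\mathcal O_Y^{p^e}\subseteq\mathcal O_T\subseteq\mathcal O_Y$, this map factors through $H^d(Y,W_n\mathcal O_Y)$. Hence $H^d(Y,\mathcal O_Y)\ne0$, and duality concludes. ∎

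**Theorem 6.3** (Theorem A). *Let $X$ be a normal, proper, quasi-$F$-split variety with strongly $F$-regular singularities, $K_X\equiv0$ and $H^0(X,\mathcal O_X)=k$. Then $\bar X$ is klt. If $K_X$ is Cartier, then $\bar X$ is canonical and not uniruled.*

*Proof.* The cyclic cover of Theorem 2.2 has strongly $F$-regular singularities [Wat91, Theorem 2.7]. It is quasi-étale and cyclic of degree prime to $p$, so being geometrically klt descends along it [Kol13, Corollary 2.43]. If $K_X$ is Cartier, the cover is étale, and the other two conclusions descend as well. We may therefore assume that $X$ is $K$-trivial.

Suppose that $\bar X$ is uniruled or not canonical. Choose a finitely generated subfield of $k$ over which $X$ is defined, and such that a uniruling, or a birational model with a negative discrepancy, is defined over a finite extension of it. Quasi-$F$-splitting descends to this subfield, and so does strong $F$-regularity [HH89, Theorem 3.1]. We may thus apply Lemma 6.2.

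If $\bar X$ is uniruled, there is a generically finite surjection $Y\to X$, where $Y$ is normal, proper, and has a fibration with generic fiber $\mathbb P^1$. Since $\mathbb P^1$ is geometrically simply connected, each connected finite étale cover $Y'$ of $Y$ has such a fibration too. Then $H^0(Y',\omega_{Y'})=0$, contradicting Lemma 6.2.

If $\bar X$ is not canonical, there are a finite extension $k'/k$ and a proper birational morphism $Y\to X_{k'}$, with $Y$ normal, which extracts a divisor of negative discrepancy. Take $Y'$ as in Lemma 6.2. It is birational over a component of $X'\otimes_kk'$, which is normal with trivial canonical sheaf. The generator of that sheaf has a pole on $Y'$. Again $H^0(Y',\omega_{Y'})=0$, a contradiction. ∎

**Remark 6.4.** For $X$ $K$-trivial over a finitely generated field, the proof uses strong $F$-regularity in only two ways: $X$ is Cohen–Macaulay, and its finite étale covers satisfy the conclusion of Lemma 6.1. We do not know how to dispense with these two properties for general klt singularities.
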